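\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}

\title{Gibbs states over the cone of discrete measures:\\ a short proof of existence and moment bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hagedorn, Kondratiev, Pasurek and R\"ockner proved that the tempered Gibbs perturbations of the Gamma process on $\Rd$ form a nonempty, relatively compact set and satisfy uniform exponential moment bounds. We deduce all of this from one bound on local densities. The bound is obtained by enlarging a domain layer by layer, stopping when the sum of squared masses first fails to grow geometrically, and applying the DLR equation there. The proof needs a weaker repulsion condition than the original one, and no moments of the L\'evy measure.

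\medskip
\noindent Keywords: Gamma process, discrete Radon measures, Gibbs states, DLR equation, superstability estimates.

\noindent 2020 Mathematics Subject Classification: Primary 82B21; Secondary 60G57, 60K35.
\end{abstract}

\section{Introduction}

The Gamma process $\G$ describes a free gas of weighted particles whose positions are dense in $\Rd$. Its samples lie in the cone $\K$ of discrete Radon measures. Once a pair potential $\phi$ is switched on, the equilibrium states are defined by the Dobrushin--Lanford--Ruelle (DLR) equation. Since the local masses are unbounded and $\phi$ may have an attractive part, it is not obvious that this equation has a solution.

Hagedorn, Kondratiev, Pasurek and R\"ockner \cite[Theorems 4.11 and 4.12]{HKPR} proved existence, relative compactness and a priori moment bounds for tempered solutions. The aim of this paper is a simpler proof of these two theorems. We cut $\Rd$ into cubes $Q_k$ and show that, on any finite union $\Lambda$ of cubes, every tempered Gibbs measure $\mu$ has a density satisfying
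\begin{equation}\label{intro}
 \frac{d\mu_\Lambda}{d\G_\Lambda}(\eta)\le\prod_{Q_k\subset\Lambda} C\,e^{-\kappa\,\eta(Q_k)^2},
\end{equation}
with explicit constants $C,\kappa>0$. The same holds for finite volume states with empty boundary condition. The boundedness of the densities gives existence and compactness, and the Gaussian factor gives the moment bounds.

The proof in \cite{HKPR} follows the Lyapunov method of \cite{KPR}, which has recently been used again for vector-valued measures \cite{DKV}. It starts from an exponential estimate in one cube. H\"older's inequality turns this into a system of inequalities, which is solved in a weighted space. Local equicontinuity is then proved separately, and a further limit transfers the moment bounds to Gibbs measures. None of these steps is needed here.

Bounds of the form \eqref{intro}, and the idea of proving them by integrating out a random box, are due to Ruelle \cite{Ru70,Ru76}; see also Lebowitz and Presutti \cite{LP}. Extending this technique to the cone is posed as a problem in \cite[Section 5]{HKPR}. Ruelle takes the largest box in which the sum of squares exceeds a prescribed threshold, and closes the estimate by an induction. Rebenko \cite{Re} gave another proof for particle systems by an expansion in the densities of configurations. Panagiotis and Veitch \cite{PV} treat real spins on general graphs by exploring the cluster of large spins and comparing it with a branching process. Ruelle's method and that of \cite{PV} allow interactions of infinite range, which ours does not.

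Our simplification lies in the choice of the box. We take the first one for which the next layer adds only a small fraction to the sum of squares accumulated so far. This is the pigeonhole argument that produces F{\o}lner sets in groups of subexponential growth. A single rule then makes the boundary energy small and the bulk energy exponentially large, and no induction or expansion is required.

The paper is organized as follows. Section \ref{s2} recalls the Gamma measures. Section \ref{s3} sets up the Gibbs specification and bounds its density. In Section \ref{s4} we prove \eqref{intro} and deduce the main Theorems \ref{existence} and \ref{moments}. Section \ref{s5} contains some extensions. No estimate from \cite{HKPR} is used.

\section{Gamma measures}\label{s2}

Let $\B_c$ denote the bounded Borel subsets of $\Rd$. Let $\K$ be the cone of Radon measures on $\Rd$ of the form $\eta=\sum_i s_i\delta_{x_i}$ with $s_i>0$, including $\eta=0$. Its $\sigma$-algebra $\B(\K)$ is generated by the maps $\eta\mapsto\eta(\Delta)$, $\Delta\in\B_c$. The cone is a Borel subset of the Polish space of nonnegative Radon measures \cite{Ka}, and hence a standard Borel space.

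We write $\eta_\Delta$ for the restriction of $\eta$ to $\Delta$, and $\B_\Delta$ for the $\sigma$-algebra generated by $\eta\mapsto\eta_\Delta$. The measures in $\K$ carried by $\Delta$ form the Borel subset $\K(\Delta)$. Integrals are abbreviated as $\mu(F)=\int F\,d\mu$.

Fix $\theta>0$. The \emph{Gamma measure} $\G=\G_\theta$ is the probability measure on $\K$ with
\[
 \int_\K e^{-\int\varphi\,d\eta}\,\G(d\eta)=\exp\Big\{-\theta\int_{\Rd}\log(1+\varphi(x))\,dx\Big\}
\]
for all bounded Borel $\varphi\ge0$ with compact support. We use two standard consequences of this formula.
\begin{itemize}
\item Under $\G$, the restrictions of $\eta$ to disjoint Borel sets are independent.
\item The mean of $\eta(\Delta)$ is $\theta$ times the volume of $\Delta$.
\end{itemize}

\section{Gibbsian formalism on $\K$}\label{s3}

We work under the hypothesis of \cite{HKPR}.

\medskip
\noindent\textbf{Assumption $(\phi)$.} The potential $\phi:\Rd\times\Rd\to\mathbb R$ is symmetric, bounded and Borel measurable, and satisfies the following conditions.
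\begin{description}
\item[(FR)] There is $R\in(0,\infty)$ such that $\phi(x,y)=0$ whenever $|x-y|>R$.
\item[(RC)] There is $\delta>0$ such that
\[
 A:=\inf_{|x-y|\le\delta}\phi(x,y)>2m\|\phi^-\|_\infty,\qquad m:=\nu_d\,d^{d/2}(R/\delta+1)^d .
\]
\end{description}
Here $\phi^-=\max(-\phi,0)$, and $\nu_d$ is the volume of the unit ball. Put
\[
 \kappa:=A-(m-1)\|\phi^-\|_\infty,\qquad \beta:=m\|\phi\|_\infty .
\]
The only consequence of (RC) that we shall use is $\kappa>0$. Note that $\kappa\ge A-m\|\phi^-\|_\infty$.

\subsection{Partition of the space $\Rd$}

Let $g:=\delta/\sqrt d$ and $Q_k:=gk+[-g/2,g/2)^d$ for $k\in\Zd$. These cubes have diameter $\delta$. A cube meeting the closed ball $B(x,R)$ lies in $B(x,R+\delta)$, whose volume is $mg^d$. Therefore
\begin{equation}\label{count}
 \text{every ball $B(x,R)$ meets at most $m$ cubes.}
\end{equation}
By Markov's inequality, with $L:=2\theta g^d$,
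\begin{equation}\label{half}
 \G\big(\eta(Q_k)\le L\big)\ge\tfrac12\qquad\text{for all }k\in\Zd .
\end{equation}

Let $\Q_c$ be the family of nonempty finite unions of cubes. For a finite union of cubes $\Delta$, let $|\Delta|$ be the number of its cubes, and put
\[
 S_\Delta(\eta):=\sum_{Q_k\subset\Delta}\eta(Q_k)^2 .
\]
For $\Delta\in\B_c$, let $\Delta^+$ be the union of the cubes at distance at most $R$ from $\Delta$.

\subsection{Local Gibbs specification}

For $\Delta\in\B_c$ and $\eta\in\K$, the \emph{energy} in $\Delta$ is
\[
 H_\Delta(\eta):=\iint_{\{x\in\Delta\text{ or }y\in\Delta\}}\phi(x,y)\,\eta(dx)\,\eta(dy).
\]
By (FR) it is finite and depends only on $\eta_{\Delta^+}$. The relative energy $H_\Delta(\eta|\xi)$ of \cite{HKPR} equals $H_\Delta(\eta_\Delta+\xi_{\Delta^c})$.

\begin{lemma}\label{energy}
For every $\Delta\in\Q_c$,
\[
 \kappa S_\Delta-\beta S_{\Delta^+\setminus\Delta}\le H_\Delta\le\beta S_{\Delta^+}.
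\]
\end{lemma}

\begin{proof}
Fix $\eta$ and put $u_k:=\eta(Q_k)$. The indices $j,k$ will run over the cubes of $\Delta^+$ that have positive mass. Let $p_k:=\eta_{Q_k}/u_k$ and
\[
 P_{jk}:=\int p_k\big(B(x,R)\big)\,p_j(dx)=P_{kj}.
\]
For $x\in Q_j$, one of the cubes counted in \eqref{count} is $Q_j$ itself. Hence $\sum_{k:\,k\ne j}P_{jk}\le m-1$, and $2u_ju_k\le u_j^2+u_k^2$ gives
\[
 \sum_{j\ne k}P_{jk}u_ju_k\le(m-1)S_{\Delta^+}.
\]
Now $H_\Delta$ is the sum of the integrals of $\phi$ over those $Q_j\times Q_k$ that have at least one factor in $\Delta$. A diagonal term lies between $Au_k^2$ and $\|\phi\|_\infty u_k^2$. An off-diagonal term lies between $-\|\phi^-\|_\infty P_{jk}u_ju_k$ and $\|\phi\|_\infty P_{jk}u_ju_k$. Thus
\[
 AS_\Delta-(m-1)\|\phi^-\|_\infty S_{\Delta^+}\le H_\Delta\le m\|\phi\|_\infty S_{\Delta^+},
\]
which implies the claim.
\end{proof}

For $\Delta\in\B_c$, $\xi\in\K$ and measurable $F\ge0$, define
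\begin{align*}
 Z_\Delta(\xi)&:=\int e^{-H_\Delta(\eta_\Delta+\xi_{\Delta^c})}\,\G(d\eta),\qquad
 \rho_\Delta:=e^{-H_\Delta}/Z_\Delta,\\
 \pi_\Delta(F|\xi)&:=\int(F\rho_\Delta)(\eta_\Delta+\xi_{\Delta^c})\,\G(d\eta).
\end{align*}
The \emph{partition function} $Z_\Delta(\xi)$ is positive and depends only on $\xi_{\Delta^+\setminus\Delta}$. To see that it is finite, take $V\in\Q_c$ containing $\Delta$. The difference $H_V-H_\Delta$ depends only on the configuration outside $\Delta$. By Lemma \ref{energy}, the exponent $H_\Delta(\eta_\Delta+\xi_{\Delta^c})$ is therefore bounded below in $\eta$. So the $\pi_\Delta$ are probability kernels. They form the \emph{local specification}.

The same observation, together with the independence of $\eta_\Delta$ and $\eta_{V\setminus\Delta}$ under $\G$, shows that conditioning $\pi_V(\cdot|\xi)$ on the configuration outside $\Delta$ gives $\pi_\Delta$. This is the usual consistency property
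\begin{equation}\label{consistent}
 \pi_V\pi_\Delta=\pi_V,\qquad \Delta\subset V .
\end{equation}

\begin{lemma}\label{density}
Let $c:=\beta L^2+\log2$. For every $\Delta\in\Q_c$,
\[
 \log\rho_\Delta\le c|\Delta|-\kappa S_\Delta+2\beta S_{\Delta^+\setminus\Delta}.
\]
\end{lemma}

\begin{proof}
Restrict the integral defining $Z_\Delta$ to the event that $\eta(Q_k)\le L$ for all $Q_k\subset\Delta$. By \eqref{half} and independence, this event has probability at least $2^{-|\Delta|}$. The upper bound of Lemma \ref{energy} then gives $\log Z_\Delta\ge-c|\Delta|-\beta S_{\Delta^+\setminus\Delta}$. Combine this with the lower bound on $H_\Delta$.
\end{proof}

\begin{defi}
A probability measure $\mu$ on $\K$ is a \emph{Gibbs measure} if it solves the DLR equation $\mu\pi_\Delta=\mu$ for every $\Delta\in\B_c$. A configuration $\eta$ is \emph{tempered} if
\[
 M_\alpha(\eta)^2:=\sum_{k\in\Zd}\eta(Q_k)^2e^{-\alpha|k|}<\infty\qquad\text{for all }\alpha>0 .
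\]
The set of Gibbs measures carried by tempered configurations is denoted by $G^t(\phi)$.
\end{defi}

\section{Existence for general potentials}\label{s4}

\subsection{A uniform bound on local densities}

Put $r:=R/g+1$ and $q:=1+\kappa/(4\beta)$, and define
\begin{equation}\label{constant}
 a_n:=c(2rn+1)^d+\kappa\big(1-\tfrac12q^n\big),\qquad C:=\sum_{n\ge0}e^{a_n}.
\end{equation}
The series converges because $q>1$, and $C>1$ because $a_0>0$.

\begin{prop}\label{key}
Let $\Lambda\in\Q_c$. Suppose that either $\mu\in G^t(\phi)$, or $\mu=\pi_V(\cdot|0)$ with $\Lambda\subset V\in\Q_c$. Then, for every $\B_\Lambda$-measurable $F\ge0$,
\begin{equation}\label{ruelle}
 \mu(F)\le C^{|\Lambda|}\,\G\big(Fe^{-\kappa S_\Lambda}\big).
\end{equation}
\end{prop}

\begin{proof}
In the first case put $V:=\Rd$. In both cases $\mu$ is carried by tempered configurations with no mass outside $V$. Moreover $\mu\pi_\Delta=\mu$ for all $\Delta\in\Q_c$ contained in $V$, by the DLR equation or by \eqref{consistent}.

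Let $\ell:=|\Lambda|$, $\Lambda_0:=\Lambda$ and $\Lambda_{n+1}:=\Lambda_n^+$. The index of each cube of $\Lambda_n$ is within sup-distance $rn$ of the index of a cube of $\Lambda$. Hence $|\Lambda_n|\le\ell(2rn+1)^d$. Also $S_{\Lambda_n}\le\mathrm{const}\cdot e^{\alpha\sqrt d\,rn}M_\alpha^2$ for each $\alpha>0$, so that $S_{\Lambda_n}(\eta)=o(q^n)$ for tempered $\eta$. Define
\[
 T_n:=\ell+S_{\Lambda_n\setminus\Lambda},\qquad N:=\inf\{n\ge0:\ T_{n+1}\le qT_n\}.
\]
For all $n\le N$ we have $T_n\ge\ell q^n$. Consequently $N<\infty$ $\mu$-almost surely.

Let $\Delta_n:=\Lambda_n\cap V$, and consider a configuration with $N=n$ and no mass outside $V$. For this configuration,
\begin{equation}\label{two}
 S_{\Delta_n}=S_{\Lambda_n},\qquad S_{\Delta_n^+\setminus\Delta_n}\le S_{\Lambda_{n+1}\setminus\Lambda_n}.
\end{equation}
Furthermore, $S_{\Lambda_n}=S_\Lambda+T_n-\ell$ and
\[
 S_{\Lambda_{n+1}\setminus\Lambda_n}=T_{n+1}-T_n\le(q-1)T_n=\frac{\kappa}{4\beta}\,T_n .
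\]
Lemma \ref{density} and $T_n\ge\ell q^n$ now give
\[
 \log\rho_{\Delta_n}\le c|\Lambda_n|-\kappa(S_\Lambda+T_n-\ell)+\tfrac\kappa2\,T_n\le\ell a_n-\kappa S_\Lambda .
\]
Since $\Lambda\subset\Delta_n\subset V$, it follows that, for every $\xi$ with no mass outside $V$,
\[
 \pi_{\Delta_n}\big(F\mathbf 1_{\{N=n\}}\,\big|\,\xi\big)\le e^{\ell a_n}\,\G\big(Fe^{-\kappa S_\Lambda}\big).
\]
Integrate against $\mu(d\xi)$, use $\mu\pi_{\Delta_n}=\mu$, and sum over $n$. As $\sum_ne^{\ell a_n}\le C^\ell$, this proves \eqref{ruelle}.
\end{proof}

\subsection{Existence of Gibbs measures}

An event or function is called \emph{local} if it is $\B_\Lambda$-measurable for some $\Lambda\in\Q_c$. The topology $\mathcal T_\Q$ of local convergence is the coarsest one on the probability measures on $\K$ for which $\mu\mapsto\mu(B)$ is continuous for every local event $B$. The local events form an algebra generating $\B(\K)$, so $\mathcal T_\Q$ is Hausdorff.

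\begin{thm}\label{existence}
Under Assumption $(\phi)$, the set $G^t(\phi)$ is nonempty. It is compact, and in particular relatively compact, in $\mathcal T_\Q$.
\end{thm}

\begin{proof}
The argument is the standard one (cf.\ \cite[Chapter 4]{Ge}). Let $(\mu_i)$ be either a net in $G^t(\phi)$, or the net $(\pi_V(\cdot|0))_{V\in\Q_c}$ directed by inclusion. It suffices to find a subnet converging to an element of $G^t(\phi)$.

By Tychonoff's theorem we may pass to a subnet along which $\mu(B):=\lim_i\mu_i(B)$ exists for every local $B$. The limit is finitely additive, and Proposition \ref{key} gives
\[
 \mu(B)\le C^{|\Lambda|}\,\G\big(\mathbf 1_Be^{-\kappa S_\Lambda}\big),\qquad B\in\B_\Lambda,\ \Lambda\in\Q_c .
\]
Being dominated by a finite measure, $\mu$ is $\sigma$-additive on each $\B_\Lambda$. The map $\eta\mapsto(\eta_{Q_k})_k$ identifies $\K$ with the countable product $\prod_k\K(Q_k)$ of standard Borel spaces. By Kolmogorov's extension theorem \cite[Chapter V]{Pa}, $\mu$ therefore extends to a probability measure on $\K$.

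By monotone convergence, $\mu$ satisfies \eqref{ruelle}. Taking $\Lambda=Q_k$ and $F=\eta(Q_k)^2$ gives $\mu(\eta(Q_k)^2)\le C/\kappa$ for all $k$. Hence $\mu(M_\alpha^2)<\infty$ for $\alpha=1,\frac12,\frac13,\dots$, and $\mu$ is carried by tempered configurations.

Finally, let $\Delta\in\B_c$ and let $B$ be local. By (FR), $\pi_\Delta(B|\cdot)$ is a bounded local function, and so a uniform limit of simple local functions. Since $\mu_i\pi_\Delta=\mu_i$ eventually,
\[
 \mu\pi_\Delta(B)=\lim_i\mu_i\pi_\Delta(B)=\lim_i\mu_i(B)=\mu(B).
\]
Local events determine a measure, so $\mu\in G^t(\phi)$.
\end{proof}

\subsection{Moment estimates for Gibbs measures}

\begin{thm}\label{moments}
Let Assumption $(\phi)$ hold, and let $C$ be given by \eqref{constant}. For all $\lambda\in[0,\kappa]$, and in particular for all $\lambda\in[0,A-m\|\phi^-\|_\infty]$, every $\mu\in G^t(\phi)$ satisfies
\[
 \sup_{k\in\Zd}\int_\K e^{\lambda\eta(Q_k)^2}\,\mu(d\eta)\le C .
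\]
Moreover, for $\alpha>0$ and $\nu_\alpha:=\kappa\big/\sum_{k\in\Zd}e^{-\alpha|k|}$, every $\mu\in G^t(\phi)$ satisfies
\[
 \int_\K e^{\nu_\alpha M_\alpha(\eta)^2}\,\mu(d\eta)\le C .
\]
\end{thm}

\begin{proof}
The first bound is \eqref{ruelle} with $\Lambda=Q_k$ and $F=e^{\lambda\eta(Q_k)^2}$. For the second, the weights $w_k:=\nu_\alpha e^{-\alpha|k|}/\kappa$ sum to one. By convexity, $e^{\nu_\alpha M_\alpha(\eta)^2}\le\sum_kw_ke^{\kappa\eta(Q_k)^2}$, and we apply the first bound to each term.
\end{proof}

\section{Some remarks and generalizations}\label{s5}

\begin{enumerate}
\item Theorems \ref{existence} and \ref{moments} contain the two main theorems of \cite{HKPR}, including the endpoint $\lambda=A-m\|\phi^-\|_\infty$. Our explicit constant $C$ takes the place of the constants computed there. The proofs remain valid when (RC) is weakened to $A>(m-1)\|\phi^-\|_\infty$.

\item The Gamma measure entered only through the independence of restrictions and through \eqref{half} for some $L$. Everything therefore holds for any reference measure on $\K$ with these two properties. This includes the L\'evy process with any L\'evy measure $\sigma$ on $(0,\infty)$ such that $\int(s\wedge1)\,\sigma(ds)<\infty$, since the masses $\eta(Q_k)$ are then finite and identically distributed. The corresponding extension in \cite[Section 5]{HKPR} assumes two finite moments of $\sigma$.

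\item The empty boundary condition can be replaced by any tempered $\xi$. For $\mu=\pi_V(\cdot|\xi)$, each of the two relations in \eqref{two} holds up to an error $S_{\Lambda_n\setminus V}(\xi)$. The proof of Proposition \ref{key} then gives \eqref{ruelle} with $C^{|\Lambda|}$ replaced by
\[
 \sum_{n\ge0}\exp\big\{|\Lambda|a_n+(\kappa+2\beta)S_{\Lambda_n\setminus V}(\xi)\big\}.
\]
Since $S_{\Lambda_n}(\xi)=o(q^n)$, dominated convergence shows that this sum tends to $\sum_ne^{|\Lambda|a_n}\le C^{|\Lambda|}$ as $V\nearrow\Rd$. Thus $\limsup_V\pi_V(e^{\kappa\eta(Q_k)^2}|\xi)\le C$. The proof of Theorem \ref{existence} also applies to the net $(\pi_V(\cdot|\xi))_V$.

\item In \cite[Section 3.1]{HKPR}, $m$ is used as a bound on the number of cubes interacting with a given \emph{cube}. That bound can fail. For $d=2$, $g=1$, $R=9/4$ and $\phi=\mathbf 1_{\{|x-y|\le R\}}$, each cube interacts with $44$ others, while $m=\pi(9/4+\sqrt2)^2<43$. Lemma \ref{energy} counts only the cubes interacting with a given \emph{point}, so the theorems do hold with the stated value of $m$.
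\end{enumerate}

\end{document}
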